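\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bs}{\bar s}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Impossibility of Combining Strategyproofness with Round-Robin Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Round robin allocates indivisible items from rankings alone, and its outcome is envy-free up to one item (EF1) for all additive utilities consistent with those rankings. However, it can be manipulated. For two agents, a known lottery gives the same guarantee in every outcome and is strategyproof in expectation.

We prove that for three agents and sufficiently many items, no randomized ordinal mechanism that allocates all the items has both properties. No efficiency, symmetry or ex-ante fairness axiom is assumed. We then show that for every $n\geq 3$, an ordinal mechanism that is strategyproof and ex-ante envy-free must sometimes create envy of $\Omega(\sqrt{\log m})$ items, where $m$ is the number of items.
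\end{abstract}

\maketitle

\section{Introduction}

Under \emph{sequential allocation}, agents pick items one at a time in a fixed order. Its best-known case is \emph{round robin}, in which the order is $12\ldots n\,12\ldots n\ldots$. Round robin needs only a ranking from each agent. For all additive utilities behind those rankings, its outcome is \emph{envy-free up to one item} (EF1): any envy disappears once one item is removed from the envied bundle.

The drawback is that an agent can gain by misreporting. \citet{ABLM16} proved that finding the best misreport is NP-hard. This gives little protection in small groups, since the problem is polynomial-time solvable for every fixed number of agents \citep{XiLi20,FlGi20}. It is therefore natural to ask whether some other mechanism offers the guarantee of round robin and cannot be manipulated at all.

For deterministic mechanisms the answer is negative even with two agents \citep{ABCM17}, but randomization helps. \citet{BuTa25} gave a two-agent lottery that is strategyproof in expectation and EF1 in every outcome. Taking utilities as input, they obtained weaker guarantees for more agents: envy-freeness up to one added and one removed item for three agents, and up to $O(\sqrt n)$ items for $n$ agents. Strategyproof lotteries can also guarantee fractions of the maximin share in every outcome \citep{BFM26,MTW26}. If incentives are set aside, an ordinal lottery can be both envy-free in expectation and EF1 in every outcome \citep{AFSV24}.

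\paragraph{Results}
We show that randomization does not suffice for ordinal mechanisms. With three agents and sufficiently many items, no strategyproof ordinal mechanism is EF1 in every outcome (Theorem~\ref{th:three}). If agents may declare items unacceptable, this extends to every $n\geq3$ (Corollary~\ref{cor}). We also show that for every $n\geq 3$, strategyproofness and ex-ante envy-freeness together force ex-post envy of $\Omega(\sqrt{\log m})$ items (Theorem~\ref{th:many}). Thus the guarantee of \citet{AFSV24} cannot be made strategyproof from rankings, even if ``one item'' is replaced by any function of $n$.

The classical impossibilities for random assignment rely on an efficiency axiom \citep{BoMo01,Koji09,ShPu23}. Those of \citet{BuTa25} require Pareto optimality or envy-freeness up to \emph{any} item and its variants. We ask only that all items be allocated.

\section{Preliminaries}

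There are agents $N=\{1,\ldots,n\}$ and a set $O$ of $m$ items. Agent $i$ reports a strict ranking $R_i$ of $O$. A \emph{prefix} of a ranking is a set formed by its first few items, and a \emph{block} is a set of consecutive items. A \emph{swap} exchanges two adjacent items. A \emph{window} is a set of consecutive positions, and rankings \emph{agree outside} it if they have the same item in every other position. For a vector $x$ indexed by items, $x(S)=\sum_{o\in S}x(o)$. The unit vector of item $o$ is $e_o$.

An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $O$. An ordinal \emph{mechanism} maps each profile of rankings to a lottery over allocations. We write $x_i(o)$ for the probability that $o\in A_i$. Each property below is required for all positive additive utilities consistent with the rankings.

A mechanism is \emph{strategyproof} if no misreport raises an agent's expected utility. Equivalently,
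\begin{equation}\label{eq:sp}
x_i(R_i,R_{-i})(T)\geq x_i(R_i',R_{-i})(T)\quad\text{for every prefix $T$ of $R_i$}.
\end{equation}
It is \emph{ex-ante envy-free} if $x_i(T)\geq x_j(T)$ for all $i,j$ and every prefix $T$ of $R_i$. It is \emph{ex-post EF$k$} if, in every allocation of positive probability, any envy can be removed by deleting at most $k$ items from the envied bundle. Equivalently, every such allocation satisfies
\begin{equation}\label{eq:ef}
|A_j\cap T|\leq |A_i\cap T|+k\quad\text{for all $i,j$ and every prefix $T$ of $R_i$}.
\end{equation}
Necessity follows by taking utilities close to the indicator of $T$. For sufficiency, delete the $k$ items of $A_j$ that $i$ ranks highest.

\begin{example}
Let agent 1 have ranking $a,b,c$ and agent 2 have ranking $b,c,a$, and toss a coin to decide who starts round robin. Agent 1 gets $\{a,c\}$ or $\{a\}$. By reporting $b,a,c$ she gets $\{a,b\}$ or $\{a\}$. So this lottery is ex-post EF1 but not strategyproof.
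\end{example}

Renaming agents and items uniformly at random before running a mechanism preserves all three properties. In the impossibility proofs we may therefore assume that it is \emph{anonymous} and \emph{neutral}, that is, equivariant under renaming agents and items.

\section{Strategyproof Lotteries: Case of Three Agents}

\citet{BuTa25} showed that equal division, $x_i(o)=1/3$, cannot always be implemented by EF1 allocations. We use the following version of this fact.

\begin{example}\label{ex:gadget}
Take the profile
\[
1:\ b,c,d,a\qquad\quad 2:\ a,d,c,b\qquad\quad 3:\ a,b,d,c.
\]
Suppose that an allocation satisfies \eqref{eq:ef} with $k=1$ and gives each agent exactly one of her top three items. Then $d\notin A_1$.

Indeed, if $d\in A_1$ then $b,c\notin A_1$, agent 2 has exactly one of $a,c$, and agent 3 has exactly one of $a,b$. If $a\in A_2$ then $b,c\in A_3$. If $a\in A_3$ then $b,c\in A_2$. Otherwise $a,d\in A_1$. In each case one agent holds the top two items of another, contrary to \eqref{eq:ef}.
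\end{example}

The example excludes only equal division, and a strategyproof mechanism can respond to the reports. We show that no such response is sufficient.

\begin{theorem}\label{th:three}
For three agents and all sufficiently large $m$, no ordinal mechanism is both strategyproof and ex-post EF1.
\end{theorem}

\paragraph{High-level Idea}
With many items, every strategyproof mechanism is nearly equal division plus three trades. Each trade takes place between two agents, on terms set by the ranking of the third. EF1 confines that trade to items that are close together in the third agent's ranking. We then construct three rankings such that any two agree on items that are close in the third. Almost nothing is traded at this profile, although it contains a copy of Example~\ref{ex:gadget}.

\medskip
The first step is needed again in Section~\ref{sec:many}, so we state it in general form. A \emph{scheme} maps each three-agent profile to vectors $y_1,y_2,y_3\in[-1,1]^O$ with sum zero. It must be anonymous, neutral and \emph{invariant}, meaning that $y_i(T)$ does not change when agent $i$ moves between two rankings that both have prefix $T$. By \eqref{eq:sp}, a strategyproof mechanism yields the scheme $y_i(o)=x_i(o)-1/3$.

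Under invariance, $y_i(o)$ depends on $R_i$ only through the set of items above $o$. In particular, when agent $i$ swaps $a$ and $b$, her vector changes by a multiple of $e_a-e_b$. Define
\[
s(R,Q)=\tfrac12\,y_1(R,Q,Q).
\]
Anonymity gives $s(Q,Q)=0$. Analysing strategyproofness swap by swap goes back to \citet{Gibb77}, and the alternating sums below resemble those used by \citet{Walk80} for budget balance.

\begin{lemma}\label{lem:trade}
Let $y$ be a scheme on $m\geq3$ items. Let $R_1,R_2,R_3$ agree outside a window of $w$ positions, and put $s_{ij}=s(R_i,R_j)$ and $\theta=w^6/(m-2)$. Then at this profile:
\begin{enumerate}[label=\rm(\roman*)]
\item $|y_i(S)-(s_{ij}-s_{lj})(S)-(s_{il}-s_{jl})(S)|\leq\theta$ for all $S\subseteq O$ and $\{i,j,l\}=\{1,2,3\}$;
\item $|(y_1-y_2)(T)-(s_{31}-s_{32})(T)|\leq2\theta$ for every common prefix $T$ of $R_1$ and $R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
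Give each agent $i$ two rankings $R_i^+$ and $R_i^-$. Let $\Delta y_i$ be the sum of $y_i$ over the eight resulting profiles, each weighted by the product of its three signs.

First suppose that $R_i^+$ and $R_i^-$ differ by a swap of $p_i=\{a_i,b_i\}$, with $a_i$ above $b_i$ in $R_i^+$. Then $\Delta y_i=\mu_i(e_{a_i}-e_{b_i})$ for some number $\mu_i$, and these three vectors sum to zero. View $p_1,p_2,p_3$ as the edges of a multigraph. It follows that $\mu_i=0$ unless $p_i$ lies on a cycle, where two parallel edges count as a cycle.

Keep the swaps of agents 2 and 3 fixed. Let $\delta(T)$ be the signed sum of $y_1(T)$ over their four choices, when agent 1 reports any ranking with prefix $T$. If agent 1 swaps $a,b$ directly below the set $T$, then $\mu_1$ equals
\[
\mu(T;a,b)=\delta(T+a)+\delta(T+b)-\delta(T)-\delta(T+a+b).
\]
For $z\notin T\cup\{a,b\}$, expanding both sides gives
\begin{equation}\label{eq:cube}
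\mu(T+z;a,b)-\mu(T;a,b)=\mu(T+b;a,z)-\mu(T;a,z).
\end{equation}
So $\mu_1$ does not depend on whether $z$ is above the swapped pair, unless the edge $\{a,z\}$ lies on a cycle with $p_2,p_3$. The same holds for the other agents. We show that $|\mu_1|\leq16/(m-2)$ in each case where $p_1$ lies on a cycle.

\emph{A triangle.} Let the ordered pairs be $(a,b),(b,c),(c,a)$. Then $\mu_1=\mu_2=\mu_3=:\tau$. By \eqref{eq:cube} and neutrality, $\tau$ depends on only three bits, which record for each agent whether the remaining item of the triangle is above her pair. Fix these bits and let $C=O\setminus\{a,b\}$. Consider the following rankings, with each choice made according to the corresponding bit.
\begin{itemize}
\item Agent 1 swaps $a,b$, with all of $C$ above them or all of $C$ below them.
\item Agent 2 keeps $a$ first or last, and moves $b$ from just above $C$ to just below $C$.
\item Agent 3 keeps $b$ first or last, and moves $a$ from just below $C$ to just above $C$.
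\end{itemize}
Splitting the last two moves into swaps writes $\Delta y_1(a)$ as a sum over $c,c'\in C$ of terms with pairs $(a,b),(b,c),(c',a)$. A term is $\tau$ if $c=c'$ and zero otherwise. Since $|\Delta y_1(a)|\leq8$, we get $|\tau|\leq8/(m-2)$.

\emph{Two parallel edges}, say $p_1=p_2=\{a,b\}\neq p_3$. Here $\mu_3=0$ and $\mu_1=-\mu_2$. If agent 1 uses the same two rankings as agent 2, anonymity gives $\mu_1=0$. Name the items so that $a\notin p_3$. By \eqref{eq:cube}, only an item $z$ with $p_3=\{b,z\}$ can affect $\mu_1$, and its effect is a difference of two triangle terms. Hence $|\mu_1|\leq16/(m-2)$.

\emph{Three parallel edges.} By \eqref{eq:cube}, $\mu_i$ does not depend on agent $i$'s pair of rankings $\sigma_i$. So there is a symmetric function $f$ with $\mu_1=f(\sigma_2,\sigma_3)$ and
\[
f(\sigma_2,\sigma_3)+f(\sigma_1,\sigma_3)+f(\sigma_1,\sigma_2)=0.
\]
Taking all three $\sigma_i$ equal, and then just $\sigma_1=\sigma_2$, shows that $f=0$.

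Two rankings that agree outside the window are joined by at most $w^2/2$ swaps. For arbitrary pairs of such rankings, telescoping therefore gives $|\Delta y_1(S)|\leq2\theta$. Apply this with the pair $(R_1,R_2)$ for agent 1 and the pair $(R_2,R_3)$ for both other agents. For a fixed report $U$ of agent 1, the signed sum over the others' choices is
\[
2\bigl(s(U,R_2)+s(U,R_3)-y_1(U,R_2,R_3)\bigr).
\]
At $U=R_2$ this is $2(s_{23}+s_{32})$, because $y_1=y_2=-y_3/2=-s_{32}$ at $(R_2,R_2,R_3)$. Comparing with $U=R_1$ proves (i) for agent 1, and anonymity gives the rest.

For (ii), invariance gives $s_{12}(T)=s_{21}(T)=0$ and $s_{13}(T)=s_{23}(T)$. By (i), $y_1(T)$ is within $\theta$ of $-s_{32}(T)$, and $y_2(T)$ is within $\theta$ of $-s_{31}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Suppose that such mechanisms exist for infinitely many $m$.

\paragraph{The Limit}
A \emph{line ranking} is a ranking of $\mathbb Z$ that agrees with the natural order (smaller is better) outside a finite window. Given $m$, choose $t$ uniformly among the multiples of $3$ in $[0,m]$, and name the items $-t+1,\ldots,m-t$. The window of any fixed finite collection of line rankings lies in this range for all but $O(1)$ values of $t$. We discard those values.

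For line rankings $R,Q$, average $s(R,Q)$ over $t$. These averages are bounded and have a fixed finite support, and there are countably many pairs $R,Q$. Along a subsequence of $m$, they therefore converge for all pairs. The limits $\bs(R,Q)$ have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The entries of $\bs(R,Q)$ lie in $[-1,1]$ and sum to zero, and $\bs(Q,Q)=0$.
\item If $T$ is a prefix of $R$, then $\bs(R,Q)(T)\geq\bs(R',Q)(T)$ for every $R'$.
\item $\bs$ is equivariant under permuting finitely many items, and under translation by $3$.
\item If $T$ is a prefix of both $Q$ and $Q'$, then $|\bs(R,Q)(T)-\bs(R,Q')(T)|\leq1$.
\end{enumerate}
Property (P2) is \eqref{eq:sp}. Property (P3) follows from neutrality and the averaging over $t$. Property (P4) follows from Lemma~\ref{lem:trade}(ii), since $\theta\to0$ and \eqref{eq:ef} gives $|x_1(T)-x_2(T)|\leq1$ on a common prefix.

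By (P2), $\bs(R,Q)(o)$ depends on $R$ only through the set of items above $o$. It does not increase when that set grows, as one sees by swapping $o$ with the item just below it. For a prefix $P$ of $Q$, define the \emph{loss}
\[
\lambda(R,Q,P)=-\bs(R,Q)(P).
\]
It is nonnegative, and it is zero if $P$ is also a prefix of $R$.

\paragraph{Trades Are Local}
We bound the loss, and then show that it almost vanishes somewhere inside any long block.

\begin{claim}\label{cl:bound}
$\lambda(R,Q,P)\leq1$.
\end{claim}
\begin{proof}
By (P3), assume that $Q$ is the natural order. Choose adjacent intervals $X,Y$ such that $P$ ends with $X$, the size of $X$ is a positive multiple of $3$, and $R$ agrees with $Q$ outside $X\cup Y$. Let $X_j$ be $X$ translated left by $(j-1)|X|$, and let $P_j$ be the prefix of $Q$ ending with $X_j$. Put $R^0=Q$, and obtain $R^j$ from $Q$ by moving $Y$ to just above $X_j$. Let $\varphi=\lambda(R^1,Q,P)$. Applying (P2) to the prefix of $R^1$ ending with $Y$ gives
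\[
\lambda(R,Q,P)=\bs(R,Q)(Y)\leq\bs(R^1,Q)(Y)=\varphi.
\]
The vectors $\bs(R^j,Q)$ and $\bs(R^{j-1},Q)$ differ only on $X_j\cup Y$, and $P_j$ is a prefix of both $Q$ and $R^{j-1}$. Hence, by (P4) and then (P3),
\begin{align*}
\bs(R^j,Q)(Y)-\bs(R^{j-1},Q)(Y)&=\lambda(R^j,Q,P_j)\\
&\geq\lambda(R^j,R^{j-1},P_j)-1=\varphi-1.
\end{align*}
Summing over $j\leq r$ gives $r(\varphi-1)\leq|Y|$ for every $r$. So $\varphi\leq1$.
\end{proof}

\begin{claim}\label{cl:cut}
For every $\eps>0$ there is an $L$ with the following property. Let $J$ be a block of both $R$ and $Q$, with the same internal order and $|J|\geq L$. Then $\lambda(R,Q,P)\leq\eps$ for some prefix $P$ of $Q$ that ends in $J$.
\end{claim}
\begin{proof}
Assume that $Q$ is the natural order, and write $g(U)=\bs(U,Q)$. If $J$ is a block of $U$, let $U^\circ$ be the natural order with $J$ reordered as in $U$. We first show that
\begin{equation}\label{eq:three}
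\sum_{o\in J}|g(U)(o)-g(U^\circ)(o)|\leq3.
\end{equation}
Let $V$ be the set of items above $J$ in $Q$, and obtain $U'$ from $U$ by moving $V$ to the top. For $o\in J$, every item above $o$ in $U$ or in $U^\circ$ is above $o$ in $U'$. So on $J$, both $g(U)$ and $g(U^\circ)$ are at least $g(U')$. By Claim~\ref{cl:bound},
\begin{align*}
g(U)(J)&=\lambda(U,Q,V)-\lambda(U,Q,V\cup J)\leq1,\\
g(U')(J)&=-\lambda(U',Q,V\cup J)\geq-1.
\end{align*}
As $g(U^\circ)(J)=0$, the triangle inequality through $g(U')$ gives \eqref{eq:three}.

Let $\lambda^*\leq1$ be the supremum of $\lambda(U,Q,P)$ over all $U$ and $P$. Choose $U^*,P^*$ with $\lambda(U^*,Q,P^*)\geq\lambda^*-\eps/2$. Let $K$ be an interval in which $P^*$ ends and outside which $U^*$ is natural. Fix an integer $r\geq12/\eps$. Take $L$ so large that every interval of length $L$ contains $r$ disjoint translates of $K$ by multiples of $3$.

Let $K_1,\ldots,K_r$ be such translates in $J$. Let $P_j$ be the corresponding translate of $P^*$, and put $F_j=P_j\cap K_j$. Obtain $R^j$ from $R$ by reordering $K_j$ as $U^*$ orders $K$, and obtain $\hat R$ by reordering every $K_j$ in this way. Then $g(R^j)$ equals $g(\hat R)$ on $K_j$ and equals $g(R)$ elsewhere. Also $g(\hat R^\circ)(F_j)=-\lambda(U^*,Q,P^*)$ by (P3). Therefore
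\begin{align*}
\lambda^*\geq\lambda(R^j,Q,P_j)={}&\lambda(R,Q,P_j)+\lambda(U^*,Q,P^*)\\
&+g(R)(F_j)-\bigl(g(\hat R)-g(\hat R^\circ)\bigr)(F_j).
\end{align*}
Apply \eqref{eq:three} to $\hat R$ and to $R$, noting that $R^\circ=Q$. The absolute values of the second line, summed over $j$, total at most $6$. For some $j$ that line is thus at least $-\eps/2$, and then $\lambda(R,Q,P_j)\leq\eps$.
\end{proof}

Fix $\eps=10^{-6}$ and a corresponding $L$ divisible by $3$. Call a block \emph{long} if it has at least $L$ items.

\begin{claim}\label{cl:agree}
Let $R,R',Q$ be three arrangements of the same $q$ blocks in a window, each block keeping its internal order. Suppose that any two blocks ordered differently by $R$ and $R'$ have one of the long blocks between them in $Q$. Then $|\bs(R,Q)(S)-\bs(R',Q)(S)|\leq q^2\eps$ for every union $S$ of blocks.
\end{claim}
\begin{proof}
We can transform $R$ into $R'$ by fewer than $q^2$ exchanges of adjacent blocks on which they disagree. Consider one exchange, between rankings $U$ and $U'$. Name the rankings and the two blocks so that $X$ is above $Y$ in both $U$ and $Q$. Then $\bs(U,Q)-\bs(U',Q)$ is supported on $X\cup Y$. Its total is some $\rho\geq0$ on $X$ and is $-\rho$ on $Y$. Apply Claim~\ref{cl:cut} to $U'$ and a long block between $X$ and $Y$ in $Q$. The resulting prefix $P$ contains $X$ and misses $Y$, so
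\[
\rho=\lambda(U',Q,P)-\lambda(U,Q,P)\leq\eps.\qedhere
\]
\end{proof}

\paragraph{The Profile}
Consider three lists of the numbers $1,\ldots,11$:
\[
\begin{array}{l|rrrrrrrrrrr}
\text{list 1}&1&2&3&4&5&6&7&8&9&10&11\\
\text{list 2}&4&2&9&7&8&3&1&11&6&10&5\\
\text{list 3}&7&2&6&1&11&9&4&5&3&10&8
\end{array}
\]
\emph{Any two consecutive entries of one list appear in the same order in the other two lists.} The permutation $(1\ 4\ 7)(3\ 9\ 6)(5\ 8\ 11)$ maps each list to the next cyclically, so it suffices to check list 1. In both list 2 and list 3, $j$ precedes $j+1$ exactly when $j\in\{2,4,7,9\}$.

Take disjoint sets $B_1,\ldots,B_{11}$. Let $H_1=B_1$, $H_2=B_4$ and $H_3=B_7$, so that $H_i$ corresponds to the first entry of list $i$. Each $H_i$ consists of five blocks $H_i^1,\ldots,H_i^5$ of $L$ items, which all agents rank in this order. Each of the other eight sets is a single block of $L$ items. Add five \emph{short} blocks: the single items $a,b,c,d$, and a set $Z$ of two further items. There are $28$ blocks in all.

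Let $o_{i1},\ldots,o_{i4}$ be agent $i$'s ranking in Example~\ref{ex:gadget}. Her ranking $R_i$ of the blocks begins
\[
o_{i1},\ H_i^1,\ o_{i2},\ H_i^2,\ o_{i3},\ H_i^3,\ o_{i4},\ H_i^4,\ Z,\ H_i^5,
\]
and continues with the other ten sets in the order of list $i$. We regard $R_1,R_2,R_3$ as line rankings whose window starts at item $1$.

Two blocks with no long block between them in $R_l$ are of one of three kinds. For each kind, the two agents other than $l$ order them alike.
\begin{itemize}
\item A short block and a block of $H_l$: both rank the short block higher.
\item Two blocks of the same $H_i$: all agents agree.
\item Blocks from consecutive entries of list $l$: they agree by the property of the lists.
\end{itemize}
Claim~\ref{cl:agree} thus bounds each of the two differences in Lemma~\ref{lem:trade}(i), in the limit, by $28^2\eps$. Note that $2\cdot28^2\eps<1/300$. Choose a sufficiently large $m$ in the subsequence, draw $t$, and run the mechanism on this profile. For every agent $i$ and every union $S$ of blocks,
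\begin{equation}\label{eq:uniform}
\bigl|\,\E|A_i\cap S|-|S|/3\,\bigr|\leq1/300.
\end{equation}

\paragraph{The Contradiction}
The $t$ items above the window form a common prefix, and $3$ divides $t$. By \eqref{eq:ef}, each agent gets exactly $t/3$ of them. We may therefore delete them, and \eqref{eq:ef} still holds within the window.

Let $T$ be a prefix of $R_i$ in the window that is a union of blocks and has size divisible by $3$. By \eqref{eq:ef}, $|T|\leq3|A_i\cap T|+2$, so $|A_i\cap T|-|T|/3$ is a nonnegative integer. By \eqref{eq:uniform}, it is nonzero with probability at most $1/300$. There are at most $84$ such pairs $(i,T)$ with $T$ nonempty. So except with probability at most $84/300$, we have $|A_i\cap T|=|T|/3$ for all of them.

Assume that this event occurs. For $i\neq l$, each block of $H_l$ is the difference of two such prefixes of $R_i$, because all six items of the short blocks precede it. Both agents other than $l$ thus get exactly a third of that block, and hence so does agent $l$. The blocks of $H_l$ therefore cancel from \eqref{eq:ef} for agent $l$. It follows that the allocation of $a,b,c,d$ satisfies \eqref{eq:ef} for the profile of Example~\ref{ex:gadget}. Moreover, the prefix ending at $o_{l3}$ has size $2L+3$, so agent $l$ gets exactly one of $o_{l1},o_{l2},o_{l3}$. The example now gives $d\notin A_1$.

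Hence $\Pr[d\in A_1]\leq84/300$. But \eqref{eq:uniform} gives $\Pr[d\in A_1]\geq99/300$.
\end{proof}

\section{Envy-Free Lotteries: Case of Three or More Agents}\label{sec:many}

When the lottery must also be envy-free in expectation, ex-post envy is unbounded for every $n\geq3$. The rankings we use adapt the three permutations of \citet{NeNi11}. Averaging over random paths in their construction was used by \citet{Fran18} to bound the root-mean-squared discrepancy of six permutations. We need a first-moment bound for three, which we prove directly.

\begin{theorem}\label{th:many}
There are absolute constants $\kappa,C>0$ such that the following holds for all $n\geq3$ and $m\geq n^{42}$. If an ordinal mechanism is strategyproof, ex-ante envy-free and ex-post EF$k$, then $k\geq\kappa\sqrt{\log m}-C$.
\end{theorem}

\begin{proof}
Let $w=\lfloor(m-2)^{1/21}\rfloor$. Call $x_i(S)-|S|/n$ the \emph{surplus} of agent $i$ on $S$. By ex-ante envy-freeness, it is nonnegative on her own prefixes.

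\paragraph{Reduction to a Scheme}
Given $R_1,R_2,R_3$, divide the agents into three groups, with group $i$ reporting $R_i$. One group has $n-2$ members and the others have one each. Let $y_i(S)$ be the total surplus of group $i$ on $S$, averaged over the three choices of the group of size $n-2$. These vectors lie in $[-1,1]^O$, sum to zero, and are anonymous and neutral.

Suppose that $T$ is a prefix of both $R_i$ and $R_i'$. Switch the members of group $i$ from $R_i$ to $R_i'$ one at a time. At every stage, all agents whose report has prefix $T$ have the same surplus on $T$, by ex-ante envy-freeness. The switching agent's surplus on $T$ does not change, by \eqref{eq:sp}. So this common value never changes.

Thus $y$ is invariant, and hence a scheme. The same argument shows that if $T$ is a prefix of both $Q$ and $Q'$, then $y_1(T)$ and $y_2(T)$ are unchanged between $(Q,Q',R)$ and $(Q,Q,R)$. At the latter profile they are equal. From now on, all rankings agree outside the first $w^3$ positions, so $\theta\leq w^{-3}$ in Lemma~\ref{lem:trade}. Part (ii) of that lemma gives
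\begin{equation}\label{eq:twin}
|s(R,Q)(T)-s(R,Q')(T)|\leq2w^{-3}\quad\text{for every common prefix $T$ of $Q,Q'$}.
\end{equation}

\begin{claim}\label{cl:window}
There is a window of $w$ positions with the following property. Suppose that $R_1,R_2,R_3$ agree outside it, agents 1 and 2 report $R_1$ and $R_2$, and all others report $R_3$. Then every agent has surplus at most $159$ on each of her prefixes.
\end{claim}
\begin{proof}
Let $R$ have $a,b$ in positions $t,t+1$, and let $R'$ swap them. Write $s(R,Q)-s(R',Q)=\alpha(Q)(e_a-e_b)$. By neutrality, $\alpha(R)=\alpha(R')$ is a number $\beta_t$ depending only on $t$. It equals $s(R',R)(T)$ for the prefix $T$ of $R'$ ending at $b$, so $\beta_t\geq0$.

We show that $|\alpha(Q)-\beta_t|\leq12w^{-3}$ for every $Q$. By symmetry, assume that $a$ is above $b$ in $Q$. Pass from $Q$ to $R$ in three steps, through $Q$ with $a$ moved to the top and then $R$ with $a$ moved to the top. Each step preserves a prefix that contains $a$ but not $b$. By \eqref{eq:twin}, each changes $\alpha$ by at most $4w^{-3}$.

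Moving one item from position $w^3$ to the top changes its entry in $s(\cdot,Q)$ by at most $1$. Hence $\sum_{t<w^3}\beta_t\leq13$. Split the first $w^3$ positions into $w^2$ windows of $w$ positions. In one of them, every $\beta_t$ is at most $13w^{-2}$, so every swap has $|\alpha|\leq25w^{-2}$. Starting from $s(Q,Q)=0$, we get $|s(R,Q)(S)|\leq13$ whenever $R,Q$ agree outside this window. Lemma~\ref{lem:trade}(i) then gives $|y_i(S)|\leq53$. On a prefix of $R_i$, the quantity $3y_i$ is a sum of nonnegative surpluses, so each of them is at most $159$.
\end{proof}

\paragraph{The Profile}
Take a complete ternary tree of depth $h=\lfloor\log_3(w/n)\rfloor$. Since $w\geq m^{1/21}/2$ and $n\leq m^{1/42}$, we have $h\geq0$ and $h\geq(\log_3m)/42-2$.

Label the nodes by residues modulo $n$, from the top down. The root has label $0$. The children $v_1,v_2,v_3$ of a node with label $r$ have labels $0$, $\lfloor n/2\rfloor$ and $r-\lfloor n/2\rfloor$. Give each leaf between $1$ and $n$ items, their number being congruent to its label. Identify each node with the set of items below it, whose size is then congruent to the node's label.

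For $i=1,2,3$, let $R_i$ list the items recursively, visiting the children of every node in cyclic order starting from $v_i$. There are at most $n3^h\leq w$ items in the tree. Place them consecutively in the window of Claim~\ref{cl:window}, and rank all other items identically.

\paragraph{The Lower Bound}
Run the mechanism on the profile of Claim~\ref{cl:window}. Independently choose an agent $j$ uniformly at random, and put $\chi(S)=|A_j\cap S|-|S|/n$.

Let $T$ be a prefix of $R_i$, with $i\leq3$. For a fixed allocation, $\chi(T)$ has mean zero over $j$. By \eqref{eq:ef}, it is at most $|A_i\cap T|-|T|/n+k$. Its mean absolute value is therefore at most twice that number. Hence $\E|\chi(T)|\leq2(k+159)$.

Let $P_i(v)$ be the set of items above the node $v$ in $R_i$, and define
\[
M(v)=\frac12\sum_{i=1}^3\bigl(\chi(P_i(v))+\chi(P_i(v)\cup v)\bigr).
\]
Then $\E|M(v)|\leq D:=6(k+159)$ for every $v$. Directly from the definition,
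\begin{align*}
M(v_1)-M(v)&=\chi(v_2)+2\chi(v_3)-\tfrac32\bigl(\chi(v_2)+\chi(v_3)\bigr)\\
&=\tfrac12\bigl(\chi(v_3)-\chi(v_2)\bigr),
\end{align*}
and cyclically for $v_2$ and $v_3$. The three increments sum to zero. So along an independent uniformly random path from the root, the values $M_0,\ldots,M_h$ form a martingale. By the choice of labels, $|\chi(v_2)-\chi(v_1)|\geq\lfloor n/2\rfloor/n\geq1/3$. Each step therefore has absolute value at least $1/6$ with conditional probability at least $1/3$.

Let $\psi(z)=z^2/(8D)$ for $|z|\leq4D$, and $\psi(z)=|z|-2D$ otherwise. This function is convex and differentiable, and $0\leq\psi(z)\leq|z|$. If $|z|\leq2D$ and $|u|\geq1/6$, then
\[
\psi(z+u)-\psi(z)-\psi'(z)u\geq\frac1{288D}.
\]
By Markov's inequality, $|M_t|\leq2D$ with probability at least $1/2$. Each step thus increases $\E\psi(M_t)$ by at least $1/(1728D)$, and
\[
D\geq\E|M_h|\geq\E\psi(M_h)\geq\frac{h}{1728D}.
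\]
It follows that $k\geq\sqrt h/250-159$, which proves the theorem.
\end{proof}

\section{Strategyproof Lotteries: Case of Two Agents}

Neither theorem holds for two agents. We recall the mechanism of \citet{BuTa25}, which rests on a partition result of \citet{KSV20}, in a form that shows it needs only rankings.

\begin{theorem}[\citealp{BuTa25}]\label{th:two}
For $n=2$, there is an ordinal mechanism that is strategyproof, ex-ante envy-free and ex-post EF1.
\end{theorem}
\begin{proof}
In each ranking, match the first item with the second, the third with the fourth, and so on. The union of two matchings is bipartite. In a proper two-colouring, the colour counts differ by at most one on every prefix of either ranking. Assign the colour classes by a fair coin. Then \eqref{eq:ef} holds with $k=1$, and $x_i(o)=1/2$ whatever the reports.
\end{proof}

In a common variant of the model, each agent ranks only the items that she finds acceptable, and the other items have no value to her. No agent may receive an unacceptable item, and every item acceptable to someone must be allocated.

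\begin{corollary}\label{cor}
In this variant, strategyproof and ex-post EF1 ordinal mechanisms exist for all $m$ if and only if $n\leq2$.
\end{corollary}
\begin{proof}
For $n=2$, give each item acceptable to just one agent to that agent, and apply Theorem~\ref{th:two} to the items acceptable to both. No misreport raises the probability of receiving a truly acceptable item, and \eqref{eq:ef} still holds. For $n\geq3$, let three agents accept every item and the others accept none, and apply Theorem~\ref{th:three}.
\end{proof}

\section{Conclusions}

For three agents and enough items, every ordinal mechanism that always matches the fairness of round robin can be manipulated, however it randomizes. For any $n\geq3$, adding ex-ante envy-freeness to strategyproofness rules out every bound on ex-post envy that is independent of $m$.

Two questions remain open. The first is whether Theorem~\ref{th:three} holds for each $n\geq4$ when all items are acceptable. The second is whether a mechanism that elicits cardinal utilities can be strategyproof and EF1 for those utilities. For three agents, Theorem~\ref{th:three} shows that such a mechanism would have to use more than the rankings. Our proof gives no explicit threshold on $m$, and it would be useful to know the smallest number of items at which the impossibility appears.

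\end{document}
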